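# A Moment Formula for Local Volatility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee's moment formula reads the wings of implied variance off the critical moment $p(T)$. We prove its counterpart for Dupire's local variance, whose slope in log-strike is $-2p'/(p(p+1))$. This was predicted by Friz and Gerhold and was known for the Heston and Stein–Stein models. Our proof needs no Markov or affine structure. It rests on exponential integrability and continuity of the spot variance, and on a non-degeneracy condition. We show that $p$ is automatically differentiable off a countable set, and that local variance has limiting slopes if and only if implied variance does. We also show that implied slopes exist for every closed-form moment generating function, as Benaim and Friz expected, and in multi-factor Volterra Heston models. In the rough Heston model the local volatility formula holds at every maturity.

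## 1. Introduction

Let $X_T$ be the risk-neutral log-return at maturity $T$, with moment generating function (mgf) $M(\theta,T)=E[e^{\theta X_T}]$. Write $-q(T)$ and $r(T)=p(T)+1$ for the endpoints of the interval on which $M(\cdot,T)$ is finite, and assume $p,q\in(0,\infty)$. Lee's moment formula [Lee] states that total implied variance $V^2$ satisfies

$$\limsup_{k\to\infty}V^2(T,k)/k=\beta(T):=\psi(p(T)),\qquad \psi(x)=2-4\big(\sqrt{x^2+x}-x\big).\tag{1}$$

Benaim and Friz [BF2] gave two criteria on the mgf under which the $\limsup$ is a limit. They expected these to cover essentially every sensible model with known mgf.

Pricing with a smile usually passes through Dupire's local variance $\sigma^2_{\rm loc}(T,k)$, which must also be extrapolated in $k$. Formally inserting $V^2=\beta(T)k$ into Dupire's formula [Ga] suggests

$$\lim_{k\to\infty}\frac{\sigma^2_{\rm loc}(T,k)}{k}=\alpha(T):=\frac{-2p'(T)}{p(T)(p(T)+1)},\tag{2}$$

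or, in integrated form,

$$\beta(T)=2\tanh\Big(\frac18\int_0^T\alpha(t)\,dt\Big).\tag{3}$$

But (1) cannot be differentiated in $T$ or in $k$, and it is not even clear at which maturities $p'$ exists.

Friz and Gerhold [FG] (see also [DFG]) proposed a saddle point recipe that leads to (2). They proved it for the Heston model with non-positive correlation, by estimating the Riccati equations in the complex plane, and suspected that linear growth persists in related models. De Marco and Friz [DF] treated the Stein–Stein model through conditioned diffusions. Aly [Al] arrives at the coefficient in (2) when $\log M$ is regularly varying. His argument rests on the equality of a $\limsup$ and a $\liminf$ in a tail expansion and on smooth variation of $\sigma_{\rm loc}$.

In this paper we prove (2) without any knowledge of the mgf. The idea is that moving the maturity by $h$ has the same first-order effect on the critical moment as tilting by $\frac12r(r-1)h$ times the spot variance. The critical moment is concave in the tilt. Concavity then gives both the regularity of $p$ and a law of large numbers for the spot variance given an extreme return.

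Under assumptions (A1)–(A3) of Section 4, we obtain (3) at every maturity. We obtain (2) at all but countably many maturities, along every sequence of strikes that attains Lee's $\limsup$ (Theorem 3). Moreover, (1) is a true limit at all maturities exactly when (2) is a true limit at almost all of them (Theorem 6).

The two wing problems are thus equivalent, and we add two criteria for solving them. The first covers every mgf in closed form, with nothing to check near the critical exponent. The second uses infinite divisibility. It applies to multi-factor Volterra Heston models, whose mgf is known only through an integral equation. Left wings are the same throughout, with $q$ in place of $p$.

## 2. Background

We write $C,c$ for positive constants that may change from line to line. The notation $f\asymp g$ means $cg\le f\le Cg$.

### 2.1 Tails and wings

Fix $T$, and let $\bar F(k)=P(X_T>k)$ and $c(T,k)=E(e^{X_T}-e^k)^+$. Chebyshev's inequality and integration of the tail give $r=\liminf_{k\to\infty}-\log\bar F(k)/k$. Call a sequence $k_n\to\infty$ *extremal* if $-\log\bar F(k_n)/k_n\to r$. Such sequences always exist.

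A Black–Scholes call with total variance $\psi(x)k$, $x>0$, has price $e^{-xk+o(k)}$. So along any sequence, $V^2/k\to\psi(p)$ if and only if $-\log c(T,k)/k\to p$. For $\varepsilon>0$ we also have

$$e^k\bar F(k+1)\le c(T,k)\le e^{(1+\varepsilon)k}\bar F(k)+e^{-p(1+\varepsilon)k+o(k)}.$$

Hence every sequence attaining the $\limsup$ in (1) is extremal. Also, as in [BF1], (1) is a limit if and only if

$$-\log\bar F(k)\sim rk\quad\text{as }k\to\infty.\tag{4}$$

**Criterion I** ([BF2]). *If some derivative $M^{(n)}(r-s)$ is regularly varying with negative index as $s\downarrow0$, then (4) holds.*

Criteria based on poles of $M$ can be found in [Na].

### 2.2 The exponential norm

Set $\|Y\|=\inf\{a>0:Ee^{|Y|/a}\le2\}$. This norm is equivalent to $\sup_{n\ge2}\|Y\|_{L^n}/n$. For a continuous local martingale $N$ starting at $0$ we use two standard bounds:

$$P(N_t\ge x,\ \langle N\rangle_t\le y)\le e^{-x^2/2y},\qquad \|N_t\|_{L^n}\le C\sqrt n\,\|\langle N\rangle_t\|_{L^{n/2}}^{1/2}\quad(n\ge2).\tag{5}$$

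For the constant in the second, see [Da].

### 2.3 Closed forms

A germ at $0+$ has a *closed form* if it is definable in the structure $\mathbb R_{\rm an,exp}$. This class contains all real functions built in finitely many steps from field operations, $\exp$, $\log$, real powers, inverse functions, and real-analytic functions restricted to compact boxes. We need two results of van den Dries, Macintyre and Marker.

- ([DMM1]) Closed-form germs are a Hardy field. That is, they form a field closed under differentiation, and so each has a limit in $[-\infty,\infty]$.
- ([DMM2, Section 5]) If a closed-form germ has an asymptotic expansion $\sum_{n\geq0} a_ns^n$ as $s\downarrow0$, then this series has positive radius of convergence.

## 3. Moment generating functions and limiting slopes

In this section $X$ is any random variable with distribution function $F$, mgf $M=e^K$ and critical exponent $r\in(0,\infty)$. To prove (4) we need only a lower bound on $\bar F$. We continue the numbering of criteria in [BF2].

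**Theorem 1 (Criterion III).** *If $s\mapsto M(r-s)$ has a closed form, then (4) holds.*

**Proof.** Suppose first that all derivatives of $M$ stay bounded at $r$. Then $M(r-s)$ has the asymptotic expansion $\sum(-s)^nE[X^ne^{rX}]/n!$, which must converge for small $s$. Summing the even terms gives $E[e^{rX}\cosh(sX)]<\infty$, contrary to the definition of $r$.

So some derivative is unbounded, and all higher ones tend to $+\infty$. Choose an even $n$ such that $f(s)=M^{(n)}(r-s)$ tends to $\infty$ and is not integrable at $0$. The limit $\varrho=\lim_{s\downarrow0}-sf'(s)/f(s)$ exists, and non-integrability forces $\varrho\ge1$. If $\varrho<\infty$, then $f$ is regularly varying with index $-\varrho$ and Criterion I applies.

If $\varrho=\infty$, then $f/f'=o(s)$. The derivative $1-ff''/f'^2$ of this function has a limit, which must therefore be $0$. The probability measure $x^ne^{(r-s)x}dF(x)/f(s)$ has mean $m=-f'/f\to\infty$ and second moment $f''/f\sim m^2$. Given $\varepsilon>0$ and large $k$, choose $s$ with $m=(1+\varepsilon)k$. By Chebyshev's inequality, the measure gives mass at least $1/2$ to $(k,(1+2\varepsilon)k]$. Hence

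$$\bar F(k)\ge\tfrac12f(s)\,((1+2\varepsilon)k)^{-n}e^{-r(1+2\varepsilon)k},$$

and (4) follows. ∎

For infinitely divisible laws, crude bounds on $K$ can replace regularity. A large value is then reached by many jumps of one suitable size.

**Theorem 2 (Criterion IV).** *Let $X$ be infinitely divisible. Suppose that for some $b>0$, as $s\downarrow0$,*

$$K(r-s)=O(s^{-b})\quad\text{and}\quad K(r-s)/|\log s|^b\to\infty.$$

*Then (4) holds.*

**Proof.** Let $\nu$ be the Lévy measure and $U(dy)=1_{y>1}e^{ry}\nu(dy)$. Then $\hat U(s):=\int e^{-sy}U(dy)=K(r-s)+O(1)$, so $U(1,y]\le e\,\hat U(1/y)\le Cy^b$ for large $y$.

Fix $L$, let $k$ be large and put $s=k^{-1/4}$. The range $y\le L\log k$ contributes $o(\hat U(s))$ to $\hat U(s)$. The range $y>\sqrt k$ contributes at most $e^{-k^{1/4}/2}\hat U(s/2)=o(1)$. Thus $U(L\log k,\sqrt k\,]\ge1$, and some $y\in[L\log k,\sqrt k\,]$ satisfies

$$\lambda:=\nu(y,y+1]\ge k^{-1/2}e^{-r(y+1)}.$$

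Write $X=X'+X''$, where $X''$ is the compound Poisson sum of the jumps larger than $1$ and $X'$ is independent of it. Choose $a>0$ with $P(X'>-a)\ge1/2$, and let $n=\lceil(k+a)/y\rceil$. Then $\bar F(k)\ge\frac12e^{-\lambda}\lambda^n/n!$, whence

$$-\log\bar F(k)\le n\big(r(y+1)+2\log k\big)+C\le(r+2/L)k+o(k).$$

Let $L\to\infty$. ∎

## 4. Local Volatility Asymptotics

From now on

$$dX_t=-\tfrac12v_t\,dt+\sqrt{v_t}\,dZ_t,\qquad X_0=0,\qquad A_t=\int_0^tv_s\,ds,$$

where $Z$ is a Brownian motion and $v\ge0$ is progressively measurable. Our **standing assumption** is that $p(T)\in(0,\infty)$ for all $T>0$. We use three conditions, each required for all $T>0$.

- **(A1)** $\sup_{t\le T}\|v_t\|<\infty$.
- **(A2)** $\lim_{t\to T}\lim_{L\to\infty}\big\|(v_t-v_T)1_{\{X_t>L,\,X_T>L\}}\big\|=0$.
- **(A3)** $E[1/A_T]<\infty$, and there is a $\sigma$-field $\mathcal G$, for which $v_T$ and $A_T$ are measurable, given which $X_T$ is Gaussian with variance $Q\ge cA_T$.

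Both (A1) and (A2) hold if $t\mapsto v_t$ is continuous in $\|\cdot\|$. The weaker form (A2) also allows leverage functions. Condition (A3) is the usual situation of imperfect correlation.

The exponential norm is natural here. Since $Ee^{X_T/2+A_T/8}\le1$, Hölder's inequality shows that $q(T)>0$ already forces $\|A_T\|<\infty$. Models whose spot variance has heavy tails, such as lognormal volatility or the 3/2 model, are not covered.

Local variance is $\sigma^2_{\rm loc}(T,k)=E[v_T\mid X_T=k]$. Under (A3), let $n(k)$ be the conditional density of $X_T$ given $\mathcal G$. Then $X_T$ has the positive density $f(T,k)=E\,n(k)$, and we use the continuous version $\sigma^2_{\rm loc}(T,k)=E[v_Tn(k)]/f(T,k)$.

**Theorem 3 (Moment formula for local volatility).** *Assume (A1) and (A2).*

*(i) The function $p$ is locally Lipschitz on $(0,\infty)$ and has one-sided derivatives everywhere. The numbers*

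$$\alpha_\pm(T)=\frac{-2p'_\pm(T)}{p(T)(p(T)+1)}$$

*satisfy $0\le\alpha_-\le\alpha_+$. Off a countable set they have a common value $\alpha(T)$. Formula (3) holds for every $T$.*

*(ii) For every $T$, along every extremal sequence,*

$$E\big[\operatorname{dist}(v_T/k,[\alpha_-,\alpha_+])\,\big|\,X_T>k\big]\to0.$$

*The same holds with $\sigma^2_{\rm loc}(T,X_T)$ in place of $v_T$.*

*(iii) If (A3) also holds, then along every extremal sequence*

$$\alpha_-(T)\le\liminf\frac{\sigma^2_{\rm loc}(T,k)}k\le\limsup\frac{\sigma^2_{\rm loc}(T,k)}k\le\alpha_+(T).$$

*In particular, (2) holds whenever (4) holds and $p'(T)$ exists.*

We begin with two consequences of (A1). For an interval $J$ in a bounded time range, $\|\int_Jv\|\le C|J|$. Novikov's condition on short intervals therefore shows that

$$e^{\theta X_t-\chi(\theta)A_t},\qquad\chi(\theta):=\tfrac12\theta(\theta-1),\tag{6}$$

is a martingale for every real $\theta$. Next, combine Doob's inequality with $Ee^{\lambda N}\le(Ee^{2\lambda^2\langle N\rangle})^{1/2}$ for the martingale part $N$ of $X$ on $J$. For each $\lambda>0$ this gives

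$$E\exp\Big(\lambda\operatorname{osc}_JX+\lambda\int_Jv\Big)<\infty\quad\text{if }|J|\text{ is small enough}.\tag{7}$$

In particular $p(0+)=\infty$.

Fix $T$ and write $r=r(T)$. For $|w|<w_0:=1/(1+\|v_T\|)$ define

$$R(w)=\sup\{\theta:Ee^{\theta X_T+wv_T}<\infty\}\ge0.$$

By Hölder's inequality, $R$ is concave and the expectation is finite for $0\le\theta<R(w)$. Since $R(0)=r<\infty$, the function $R$ is finite and locally Lipschitz. It is also non-increasing.

**Proposition 4.** *Under (A1) and (A2), $r(T+h)=R(\chi(r)h)+o(h)$ as $h\to0$.*

**Proof.** Let $\Delta=A_{T+h}-A_T-hv_T$. For $\theta\in[0,r+1]$ put

$$\begin{aligned}
\Xi_\theta&=\theta X_{T+h},&\Xi'_\theta&=\Xi_\theta-\chi(\theta)\Delta&&\text{if }h>0,\\
\Xi'_\theta&=\theta X_T+\chi(\theta)hv_T,&\Xi_\theta&=\Xi'_\theta+\chi(\theta)\Delta&&\text{if }h<0.
\end{aligned}$$

In both cases the martingale property of (6) gives

$$Ee^{\Xi_\theta}=M(\theta,T+h),\qquad Ee^{\Xi'_\theta}=Ee^{\theta X_T+\chi(\theta)hv_T}.$$

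Let $J$ be the interval between $T$ and $T+h$, and let $\Omega_L=\{\min_JX>L\}$. Off $\Omega_L$ we have $X\le L+\operatorname{osc}_JX$ on $J$. By (7), both $e^{\Xi_\theta}$ and $e^{\Xi'_\theta}$ are integrable off $\Omega_L$, for every $L$, once $|h|$ is small.

By (A2), Minkowski's inequality and dominated convergence, we can choose $L=L(h)$ so that $\|\Delta1_{\Omega_L}\|\le|h|\varepsilon(h)$, where $0<\varepsilon(h)\to0$. For $\delta\in(0,1)$, the two differences

$$\Xi'_{(1-\delta)\theta}-(1-\delta)\Xi_\theta,\qquad\Xi_{(1-\delta)\theta}-(1-\delta)\Xi'_\theta$$

are bounded in absolute value by $C(|\Delta|+\delta|h|v_T)$. Take $\delta=2C|h|\varepsilon(h)$. For small $|h|$, this bound restricted to $\Omega_L$ has norm at most $\delta$. Hölder's inequality with exponents $1/(1-\delta)$ and $1/\delta$ now yields

$$Ee^{\Xi_\theta}<\infty\ \Rightarrow\ Ee^{\Xi'_{(1-\delta)\theta}}<\infty,\qquad Ee^{\Xi'_\theta}<\infty\ \Rightarrow\ Ee^{\Xi_{(1-\delta)\theta}}<\infty.\tag{8}$$

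Let $\hat r=\sup\{\theta\in[0,r+1]:Ee^{\Xi'_\theta}<\infty\}$. Continuity of $R$ gives $\hat r=R(\chi(\hat r)h)$ for small $|h|$. Hence $\hat r=r+O(h)$, and then $\hat r=R(\chi(r)h)+O(h^2)$. By (8), $r(T+h)=\hat r+O(\delta)$, and $\delta=o(h)$. ∎

**Proof of Theorem 3.** (i) By Proposition 4, $p'_\pm(T)=\chi(r)R'_\pm(0)$. That is,

$$\alpha_\pm=-R'_\pm(0).$$

As $R$ is concave, non-increasing and non-negative, $0\le\alpha_-\le\alpha_+\le r/w_0$. So $p$ is continuous with locally bounded one-sided derivatives, and hence locally Lipschitz. The one-sided derivatives of any real function can both exist and differ only on a countable set.

Finally, $\alpha=2\frac{d}{dT}\log(1+1/p)$ and $p(0+)=\infty$, so

$$\log(1+1/p(T))=\tfrac12\int_0^T\alpha(t)\,dt.\tag{9}$$

Since $\psi(x)=2\tanh(\frac14\log(1+1/x))$, this is (3).

(ii) Let $D(x,v)=\max(v-\alpha_+x,\ \alpha_-x-v,\ 0)$. Given $\varepsilon\in(0,1)$, choose $w\in(0,w_0/4)$ so small that

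$$R(w)>r-(\alpha_++\varepsilon)w>0,\qquad R(-w)>r+(\alpha_--\varepsilon)w.$$

Bounding the exponential of the maximum by a sum of three exponentials, we get

$$E\exp\big((r-\varepsilon w)X_T+wD(X_T,v_T)\big)<\infty.\tag{10}$$

Apply Jensen's inequality conditionally on $X_T>k$. Along an extremal sequence,

$$E\big[(r-\varepsilon w)(X_T-k)+wD(X_T,v_T)\,\big|\,X_T>k\big]\le C-(r-\varepsilon w)k-\log\bar F(k)=\varepsilon wk+o(k).$$

As $\varepsilon$ is arbitrary, both $X_T-k$ and $D(X_T,v_T)$ have conditional mean $o(k)$. Hence so does $D(k,v_T)=k\operatorname{dist}(v_T/k,[\alpha_-,\alpha_+])$. The statement for $\sigma^2_{\rm loc}$ follows from convexity of $D$.

(iii) We first show that along an extremal sequence

$$f(T,k)\ge e^{-rk-o(k)}.\tag{11}$$

Let $m=E[X_T\mid\mathcal G]$ and $\ell=2r+2$. For $\varepsilon\in(0,1)$ consider

$$B=\{k<X_T\le(1+\varepsilon)k,\quad A_T\ge k/\ell,\quad(X_T-m)^2\le\ell kQ\}.$$

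By Chebyshev's inequality, (5) and the Gaussian tail bound,

$$\bar F(k)-P(B)\le e^{-r(1+\varepsilon)k+o(k)}+3e^{-\ell k/2}.$$

So $P(B)=e^{-rk+o(k)}$. If $k<x\le(1+\varepsilon)k$, $Q\ge ck/\ell$ and $(x-m)^2\le\ell kQ$, then

$$\log\frac{n(x)}{n(k)}\le\frac{\varepsilon k\sqrt{\ell kQ}}{Q}+\frac{\varepsilon^2k^2}{2Q}\le C\varepsilon k,$$

with $C$ independent of $\varepsilon$. Thus $P(B)\le\varepsilon k\,e^{C\varepsilon k}f(T,k)$, and (11) follows.

For the upper estimate, completing the square gives $n(k)\le Q^{-1/2}e^{-\theta k}E[e^{\theta X_T}\mid\mathcal G]$. Therefore

$$E[e^{w'v_T}n(k)]\le Ce^{-\theta k}\,E\big[A_T^{-1/2}e^{\theta X_T+w'v_T}\big].$$

The last expectation is finite if $|w'|<w_0/4$ and $0\le\theta<R(w')$. On $\{A_T>1\}$ this is clear. On $\{A_T\le1\}$ use Hölder's inequality with exponents $2,4,4$, noting that $X_T$ has all exponential moments there by (6).

Apply this to the three pairs $(\theta,w')$ used for (10). We obtain

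$$E\big[e^{wD(k,v_T)}n(k)\big]\le Ce^{-(r-\varepsilon w)k}.$$

Jensen's inequality for the probability measure $n(k)\,dP/f(T,k)$, together with (11), gives $D(k,\sigma^2_{\rm loc}(T,k))\le\varepsilon k+o(k)$. ∎

**Remark 5.** The recipe of [FG] approximates $\sigma^2_{\rm loc}(T,k)$ by $2\partial_T\log M/(\theta(\theta-1))$, where $\theta$ solves $\partial_\theta\log M=k$. For continuous $v$, Itô's formula identifies this with $E_\theta v_T$, the mean under $e^{\theta X_T}dP/M$. Suppose $M\to\infty$ as $\theta\uparrow r$. Jensen's inequality under this measure and (10) give $D(k,E_\theta v_T)\le\varepsilon k+C$. So the recipe also has slope $\alpha(T)$ whenever $p'(T)$ exists.

The next theorem adds a converse. Its proof is a comparison argument for Dupire's equation, in the spirit of [BBF].

**Theorem 6.** *Under (A1)–(A3) the following are equivalent.*

*(a) $V^2(T,k)/k$ converges as $k\to\infty$ for every $T>0$.*

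*(b) $\sigma^2_{\rm loc}(T,k)/k$ converges for all but countably many $T$.*

*(c) $\sigma^2_{\rm loc}(T,k)/k$ converges for almost every $T$.*

*The limits are then related by (2) and (3).*

**Proof.** Theorem 3 and Section 2.1 show that (a) implies (b), and (b) trivially implies (c). Assume (c). By Theorem 3(iii) the limit equals $\alpha(t)$ for almost every $t$. Hence, almost everywhere,

$$\alpha_L(t):=(1-1/L)\inf_{k\ge L}\sigma^2_{\rm loc}(t,k)/k\ \uparrow\ \alpha(t)\quad\text{as }L\to\infty.$$

Fix $0<t_0<T$. We take the constant in (A3) to be uniform over bounded maturities, as part of that assumption. On $[t_0,T]$, the function $\sigma^2_{\rm loc}f$ is then bounded and continuous in $k$, and $|\partial_kf|\le CE[1/A_{t_0}]$. The latter bound and weak continuity of the laws show that $f$ is jointly continuous. Itô's formula for mollified payoffs gives Dupire's equation for the call price, in integrated form in $t$:

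$$\partial_tc=\tfrac12\sigma^2_{\rm loc}\,e^kf,\qquad e^kf=\partial_k^2c-\partial_kc.$$

Fix $L>1$ and $N>0$. Let $\pi>0$ solve $\pi'=-\frac12\alpha_L\pi(\pi+1)$ with $\pi(t_0)=N$, and set

$$\underline c(t,k)=c(t_0,L)e^{-\pi(t)k},\qquad u=c-\underline c+e^{-NL}.$$

On $[t_0,T]\times[L,\infty)$, the continuous function $u$ is positive for $t=t_0$, for $k=L$, and for all large $k$.

Suppose $u$ has a zero $(t_1,k_1)$, and take $t_1$ minimal. There $\partial_ku=0$ and $\partial_k^2u\ge0$, so $e^{k_1}f\ge\pi(\pi+1)\underline c>0$. By continuity, $e^{k_1}f\ge(1-1/L)\pi(\pi+1)\underline c$ at $(t,k_1)$ for $t$ near $t_1$. For almost every such $t$,

$$\partial_tc\ge\tfrac12\alpha_Lk_1\pi(\pi+1)\underline c=\partial_t\underline c.$$

So $u(\cdot,k_1)$ is non-decreasing just before its first zero, which is absurd. Hence $u>0$.

Letting $N\to\infty$ gives

$$\limsup_{k\to\infty}\frac{-\log c(T,k)}k\le\Big(\exp\Big(\tfrac12\int_{t_0}^T\alpha_L\Big)-1\Big)^{-1}.$$

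As $L\to\infty$ and $t_0\downarrow0$, the right side tends to $p(T)$ by (9). Together with (1), this proves (a). ∎

For the left wing, replace $X$ by $-X$ (also in (A2)), $\chi(\theta)$ by $\chi(-\theta)$ and $r$ by $q$. In the last proof, replace $c(t,k)$ by $E(1-e^{X_t+k})^+$. The arguments are unchanged, and the slope is $-2q'/(q(q+1))$.

## 5. First Examples

### 5.1 Criterion III: time-changed Lévy models

Every example in [BF2] has a closed-form mgf. Closed forms are also stable under mixtures, independent sums and the composition of cumulant generating functions that describes an independent time change. So (1) is a limit for all models built in this way, whichever singularity is met first.

### 5.2 Square-root volatility and leverage

**Proposition 7.** *Let $Y$ be a continuous $\mathbb R^d$-valued process with*

$$Y_t=y(t)+\int_0^t\kappa(t-s)(b_s\,ds+\Sigma_s\,dW_s),\qquad|b_s|+|\Sigma_s|^2\le C(1+|Y_s|),$$

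*where $y$ is deterministic and continuous, $b,\Sigma$ are progressive and $\kappa\in L^2_{\rm loc}$. Then $t\mapsto Y_t$ is continuous in $\|\cdot\|$.*

**Proof.** Let $\tau$ be the exit time of $Y$ from a large ball, and put $m(t)=1+\|Y_t1_{t<\tau}\|_{L^n}/n$. By (5) and Minkowski's inequality,

$$m\le C+C|\kappa|*m+C(|\kappa|^2*m)^{1/2}\le C+C(|\kappa|+|\kappa|^2)*m.$$

Gronwall's lemma for integrable kernels bounds $m$ on compact intervals, uniformly in $n$ and the ball. So $\|Y_t\|_{L^n}\le Cn$. Extend $\kappa$ by zero to negative times. The same estimate then gives, for $s,t\le T$,

$$\|Y_t-Y_s\|_{L^n}\le|y(t)-y(s)|+Cn\,\|\kappa(t-\cdot)-\kappa(s-\cdot)\|_{L^2(0,T)}.$$

Translation is continuous in $L^2$, which finishes the proof. ∎

Thus (A1) and (A2) hold whenever $v$ is a Lipschitz function of such a process. This includes Heston, rough Heston and Wishart variances, and their non-affine or path-dependent modifications.

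The two conditions survive multiplication of $v_t$ by $\ell(t,X_t)^2$, where $\ell$ is bounded and measurable and $\ell(t,x)$ tends to a continuous function of $t$ as $x\to\infty$. Theorem 3(i) and (ii) therefore apply to such local stochastic volatility models with a Heston backbone, a case raised in [FG]. We do not claim the pointwise statement (iii) for them.

### 5.3 Gaussian volatility: the Volterra Stein–Stein model

Let $v=Y^2$, where $Y_t=y(t)+\int_0^t\kappa(t-s)dW_s$. Here $y$ is continuous and $\kappa\in L^2_{\rm loc}$ does not vanish a.e. near $0$. Let $Z=\rho W+\sqrt{1-\rho^2}\,W^\perp$ with $|\rho|<1$.

By Cauchy–Schwarz and Gaussian moment bounds, $v$ is continuous in $\|\cdot\|$. The covariance of $Y$ has infinite rank, so $E[1/A_T]<\infty$ and (A3) holds.

The variable $X_T$ lies in the Wiener chaoses of order at most two. Its quadratic part is indefinite, because of the term $\int Y\,dW^\perp$. Diagonalising it shows that $r$ and $q$ are finite and positive, and that

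$$M(r-s)=s^{-j/2}e^{b/s}\times(\text{a positive function analytic at }0),\qquad j\ge1,\ b\ge0.$$

Since $M(1)=1$, we have $r>1$. This is a closed form, and the same holds at $-q$. Hence (2) holds on both wings at all but countably many maturities.

## 6. Volterra Heston processes

We turn to models for which no closed form is available. Let $v=\sum_{i=1}^dv^i$, where

$$v^i_t=v^i_0+\int_0^t\kappa_i(t-s)\Big[\Big(a_i+\sum_jb_{ij}v^j_s\Big)ds+\eta_i\sqrt{v^i_s}\,dW^i_s\Big],$$

$$dX=-\tfrac12v\,dt+\sum_i\sqrt{v^i}\,\Big(\rho_i\,dW^i+\sqrt{1-\rho_i^2}\,dB^i\Big).$$

Here $W$ and $B$ are standard $d$-dimensional Brownian motions, with $B$ independent of $W$ and the factors. We assume $v_0^i,\eta_i>0$, $a_i\ge0$, $|\rho_i|<1$, and $b_{ij}\ge0$ for $i\ne j$. Each $\kappa_i\not\equiv0$ is completely monotone, with $\int_0^t\kappa_i^2=O(t^\gamma)$ at $0$ for some $\gamma>0$. The factors exist, are non-negative and are unique in law [ALP, Theorem 6.1].

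Rough Heston is the case $d=1$, $\kappa(t)=t^{H-1/2}/\Gamma(H+\frac12)$. Its critical moments are studied in [GGP].

### 6.1 Criterion IV: several factors

**Theorem 8.** *In every such model, $p(T),q(T)\in(0,\infty)$ and Lee's $\limsup$ is a limit on both wings, for every $T$. Formula (2) and its left-wing version hold for all but countably many $T$.*

We need an elementary bound. Let $g$ be positive and non-increasing, with $\bar g(t)=\int_0^tg<\infty$. If $y\ge0$ is continuous and non-decreasing on $[0,t+\delta]$ and satisfies $y\ge c\,g*y^2$, then

$$y(t)\le4/(c\,\bar g(\delta)).\tag{12}$$

Indeed, by concavity of $\bar g$, the numbers $x_j=c\,\bar g(\delta)2^{-j-2}y(t+\delta-2^{-j}\delta)$ satisfy $x_{j+1}\ge x_j^2$. They tend to $0$, so $x_0<1$.

**Proof of Theorem 8.** *The assumptions.* Proposition 7 gives (A1) and (A2). For (A3), condition on $W$ and the factors. To bound $1/A_T$, integrate the equation for $v^1$ over $[0,T]$. On $\{A_T\le\varepsilon\}$, with $\varepsilon$ small, the integral $\int_0^T\bar\kappa_1(T-s)\eta_1\sqrt{v^1_s}\,dW^1_s$ is at most $-v_0^1T/2$ and has bracket at most $C\varepsilon$. By (5), $P(A_T\le\varepsilon)\le e^{-c/\varepsilon}$.

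*The mgf.* For real $u$ consider the system

$$\phi_i=\kappa_i*H_i(u,\phi),\qquad H_i(u,\phi)=\chi(u)+\rho_i\eta_iu\phi_i+\sum_jb_{ji}\phi_j+\tfrac12\eta_i^2\phi_i^2.$$

By standard theory [GLS, Chapters 12–13], it has a unique continuous solution on a maximal interval $[0,T^*(u))$, unbounded if $T^*(u)<\infty$. The set $\{(t,u):t<T^*(u)\}$ is open, and $\phi$ is $C^1$ in $u$ there. For $T<T^*(u)$,

$$K(u,T):=\log M(u,T)=\sum_i\int_0^T\big(v^i_0H_i(u,\phi)+a_i\phi_i\big)\,dt.\tag{13}$$

Indeed, by [ALP, Theorem 4.3], (13) holds once the associated stochastic exponential is a true martingale. Its exponent has bracket at most $Cv_t\,dt$, so Novikov's condition holds on short intervals by (A1).

For $u\in\{0,1\}$ we have $\phi=0$. So (13) holds near $u=0$, and it is linear in $(v_0,a)$. Hence $X_T$ is infinitely divisible.

*Monotonicity.* Let $u>1$ lie in a bounded range, and choose $\mu>0$ so large that $\rho_i\eta_iu+b_{ii}+\mu>0$ for all $i$. Define $g_i$ by $g_i+\mu\kappa_i*g_i=\kappa_i$. This resolvent is completely monotone [GLS, Theorem 5.3.1], and

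$$\phi_i=g_i*(H_i(u,\phi)+\mu\phi_i).\tag{14}$$

The polynomials on the right have non-negative coefficients and positive constant terms, so $\phi\ge0$. Picard iteration from $0$ increases to $\phi$ and shows that $\phi$ is non-decreasing in $t$. Since $\bar g_i(\delta)\ge c\delta$ for bounded $\delta$, (12) gives

$$|\phi(t,u)|\le C/\delta\quad\text{if }t+\delta<T^*(u),\ \delta\le2T.\tag{15}$$

For large $u$ we have $H_i\ge c(u^2+\phi_i^2)$, because $|\rho_i|<1$. If $T^*(u)>T$, then (12) gives $cu^2\bar\kappa_i(T/2)\le\phi_i(T/2)\le C$, which bounds $u$. So

$$r_0=\inf\{u>1:T^*(u)\le T\}$$

lies in $(1,\infty)$, and $T^*(r_0)\le T$.

*A lower bound.* For $1<u<r_0$ let $I(u)=\int_0^T(1+|\phi|^2)\,dt$. By (13), $cI-C\le K\le CI$.

Both $\xi=1+|\phi|$ and $\xi=1+|\partial_u\phi|$ satisfy $\xi\le1+C|\kappa|*((1+|\phi|)\xi)$. Split $[0,T]$ into at most $2n$ intervals, each of length at most $T/n$ and each contributing at most $I/n$ to $I$. On such an interval $[t,t']$, Cauchy–Schwarz gives

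$$\sup_{[t,t']}\xi\le1+C\sqrt I\,\sup_{[0,t]}\xi+C\big(In^{-1-\gamma}\big)^{1/2}\sup_{[t,t']}\xi.$$

Choose $n\asymp I^{1/(1+\gamma)}$ so that the last coefficient is at most $1/2$. Iterating over the intervals, we get $\sup_{[0,T]}\xi\le\exp(CI^\vartheta)$ for some $\vartheta<1$.

Taking $\xi=1+|\phi|$ shows that $I(u)\to\infty$ as $u\uparrow r_0$. Otherwise $\phi(\cdot,r_0)$ would be bounded on $[0,T^*(r_0))$. Hence $K\to\infty$ and $r(T)=r_0$.

Taking $\xi=1+|\partial_u\phi|$ gives $|I'(u)|\le\exp(CI^\vartheta)$. Since $I$ increases by at least $1$ between $r-s$ and $r$, we get $s\ge\exp(-C(I(r-s)+1)^\vartheta)$. For small $s$, therefore,

$$K(r-s,T)\ge c|\log s|^{1/\vartheta}.$$

*An upper bound.* By Theorem 3(i), $r$ is locally Lipschitz. So $r(T+cs)>r(T)-s$ for small $s$, and hence $T^*(r-s)>T+cs$. Now (15) gives $|\phi(t,r-s)|\le C/(T+cs-t)$. Thus $K(r-s,T)\le C/s$.

Criterion IV with $b=1$ gives (4), and Theorem 3 gives (2). The left wing is identical, with $u<0$ in place of $u>1$. ∎

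Kinks in $p$ do occur with several factors. For two independent factors, $p$ is the minimum of two critical moment curves, and it has a kink wherever these cross transversally.

### 6.2 The rough Heston model

With one factor there are no exceptional maturities. The reason is that the linearised Riccati equation forgets its past near explosion. We prove this by an oscillation estimate of Harnack type.

**Theorem 9.** *Let $d=1$ and $\kappa(t)\asymp t^{H-1/2}$ near $0$, with $H\in(0,\frac12]$. Then $p$ and $q$ are $C^1$ with strictly negative derivatives. For every $T>0$ and every $\rho\in(-1,1)$,*

$$\lim_{k\to\infty}\frac{\sigma^2_{\rm loc}(T,k)}k=\frac{-2p'(T)}{p(T)(p(T)+1)},\qquad\lim_{k\to\infty}\frac{\sigma^2_{\rm loc}(T,-k)}k=\frac{-2q'(T)}{q(T)(q(T)+1)}.$$

**Proof.** By Theorems 3 and 8, it suffices to prove the first assertion. We treat $p$.

The function $T^*$ is lower semicontinuous. It is also upper semicontinuous on $(1,\infty)$: if $u_n\to u$ and $T^*(u_n)>T^*(u)+\delta$, then (15) would bound $\phi(\cdot,u)$ up to its explosion. Hence $T^*(r(T))=T$. It remains to show that $T^*$ is $C^1$ with negative derivative near $r=r(T)$. We work on a compact neighbourhood $U\subset(1,\infty)$ of $r$ on which $T/2\le T^*\le2T$. All constants below are uniform in $u\in U$.

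*Step 1: the rate of explosion.* Put $\lambda=H+\frac12$ and $\tau=T^*(u)-t$. Since $0\le\kappa-g\le\mu\kappa*\kappa$ and $g$ is positive and continuous, $g(t)\asymp t^{\lambda-1}$ on $(0,2T]$. By (14), $y=\phi/u$ solves $y=g*G$, where $G(t)=N(u,y(t))$ and

$$N(u,y)=\tfrac12(u-1)+(\rho\eta u+b+\mu)y+\tfrac12\eta^2uy^2.$$

The point of this substitution is that

$$N_u=\tfrac12(1+2\rho\eta y+\eta^2y^2)\asymp1+y^2\asymp N.$$

By (12), $y\le C\tau^{-\lambda}$. Conversely, choose $t'>t$ with $y(t')=2y(t)+1$. Monotonicity of $g$ and $G$ gives

$$1+y(t)=y(t')-y(t)\le\bar g(\tau)G(t')\le C\tau^\lambda(1+y(t))^2.$$

Thus $1+y\asymp\tau^{-\lambda}$ and $G\asymp\tau^{-2\lambda}$.

*Step 2: comparing derivatives.* Difference quotients of $y$ in $t$ solve linear Volterra equations with sources bounded by $Cg$. Passing to the limit shows that $y$ is absolutely continuous, that it is jointly $C^1$ for $t>0$, and that

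$$y_t(t)=\int_{[0,t]}g(t-s)\,dG(s)>0.$$

Here $dG=N(u,0)\delta_0+N_yy_t\,ds$. Let $\mathcal Af=g*(N_yf)$. Then

$$(1-\mathcal A)y_u=g*N_u\asymp y,$$

$$(1-\mathcal A)(ty_t)=\int_{[0,t]}(t-s)g(t-s)\,dG(s)\asymp\int_{[0,t]}\bar g(t-s)\,dG(s)=y.$$

The operator $(1-\mathcal A)^{-1}=\sum\mathcal A^n$ preserves positivity. So $z=y_u/y_t$ satisfies $ct\le z\le Ct$, and we set $z(0)=0$. Moreover, for a suitable $C_1$, both $\xi=z$ and $\xi=C_1t-z$ are bounded and satisfy

$$\xi(t)y_t(t)\ge\int_{[0,t]}g(t-s)\xi(s)\,dG(s).\tag{16}$$

Constants satisfy (16) with equality.

*Step 3: decay of oscillation.* By Step 1 we can fix $L_0>2$ such that, for small $\delta$, the interval $B=(T^*-L_0\delta,T^*-2\delta]$ has $dG$-mass at least $c\delta^{-2\lambda}$. Write $\langle\cdot\rangle$ for the $dG$-average over $B$. By the mean value theorem, some $t_0\in[T^*-2\delta,T^*-\delta]$ has $y_t(t_0)\le C\delta^{-1-\lambda}$.

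Let $L>2L_0$ with $L\delta<T/2$, and put $m=\inf_{\tau\le L\delta}\xi$. For $t\ge t_0$,

$$\int_{[0,t_0]}g(t-s)\,dG\le y_t(t_0)\le C\delta^{-1-\lambda},$$

$$\int_{[0,t_0]}g(t-s)(\xi-m)\,dG\ge g(L_0\delta)\int_B(\xi-m)\,dG-Cg(\delta)(L\delta)^{-2\lambda}\ge\delta^{-1-\lambda}\big(c\langle\xi-m\rangle-C/L\big).$$

We claim that, with new constants,

$$\inf_{\tau\le\delta}\xi\ge m+\varepsilon,\qquad\varepsilon:=c\langle\xi-m\rangle-C/L.\tag{17}$$

This is trivial if $\varepsilon\le0$. Otherwise the two estimates give $\int_{[0,t_0]}g(t-s)(\xi-m-\varepsilon)\,dG\ge0$. By (16), $f=(\xi-m-\varepsilon)y_t$ then satisfies $f(t)\ge\int_{t_0}^tg(t-s)N_yf\,ds$ on $[t_0,T^*)$. So $f\ge0$ there, which proves (17).

Let $\omega(\delta)=\sup_{u\in U}\operatorname{osc}_{\tau\le\delta}z$. Adding (17) for the two choices of $\xi$ yields, with $c\in(0,1)$,

$$\omega(\delta)\le(1-c)\,\omega(L\delta)+C/L+CL\delta.$$

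Let $\delta\to0$ and then $L\to\infty$. We obtain $\omega(0+)=0$.

*Step 4: conclusion.* As $\tau\to0$, $z(t,u)$ therefore converges uniformly on $U$ to a continuous function $\zeta(u)\ge c$. Define $t_n(u)$ by $y(t_n(u),u)=n$. These functions are $C^1$, and they converge uniformly to $T^*$ by Step 1. Their derivatives $-z(t_n(u),u)$ converge uniformly to $-\zeta$. Hence $T^*$ is $C^1$ with derivative $-\zeta<0$.

For the left wing take $u<0$ and $y=\phi/|u|$. Then

$$N=\tfrac12(|u|+1)+(-\rho\eta|u|+b+\mu)y+\tfrac12\eta^2|u|y^2,$$

and the same proof applies with parameter $|u|$. ∎
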